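\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\op}{op}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[A short proof of maximal regularity for the edge Laplacian]{A short proof of maximal $L^{q}$-regularity for the Laplacian on manifolds with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
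We give a short proof of the theorem of Roidos that the Laplacian on a manifold with edges is, after a shift, $R$-sectorial of every angle in weighted Sobolev spaces of every nonnegative order. The resolvent of the cone Laplacian, read as an operator valued symbol along the edge, yields an explicit parametrix whose error is small in all these spaces. When the fibre is one-dimensional we also correct the range of admissible weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathbb{V}=(\mathcal{V},\mathfrak{m})$ be a closed connected Riemannian manifold of dimension $n\geq1$, and let $\mathcal{B}$ be a compact manifold of dimension $\nu\geq1$ with boundary $\mathcal{Y}$. Consider a smooth family $\mathfrak{g}(z)$, $z\in\mathcal{V}$, of {\em conic metrics} on $\mathcal{B}$. This means that $\mathfrak{g}(z)$ is Riemannian in the interior and that, on a fixed collar $[0,1)\times\mathcal{Y}$,
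$$
\mathfrak{g}(z)=dx^{2}+x^{2}\mathfrak{h}(z,x),
$$
with Riemannian metrics $\mathfrak{h}(z,x)$ on $\mathcal{Y}$ that are smooth in $(z,x)$ up to $x=0$. The product $\mathbb{F}=(\mathcal{V}\times\mathcal{B},\mathfrak{e})$, $\mathfrak{e}=\mathfrak{m}+\mathfrak{g}$, is a {\em manifold with edges}. Its Laplacian is
\begin{equation}\label{edge}
\Delta_{\mathfrak{e}}=\Delta_{\mathfrak{m}}+D+\Delta_{\mathfrak{g}(z)},\qquad
D=\sum_{k,l=1}^{n}\frac{\partial_{z_{k}}\det[\mathfrak{g}]}{2\det[\mathfrak{g}]}\,\mathfrak{m}^{kl}\partial_{z_{l}},
\end{equation}
and on the collar
\begin{equation}\label{cone}
\Delta_{\mathfrak{g}(z)}=x^{-2}\Big((x\partial_{x})^{2}+\Big(\nu-2+\frac{x\partial_{x}\det[\mathfrak{h}]}{2\det[\mathfrak{h}]}\Big)x\partial_{x}+\Delta_{\mathfrak{h}(z,x)}\Big),
\end{equation}
the terms with $\mathfrak{h}$ being absent if $\nu=1$.

We use the function spaces of \cite{Ro}. Fix $\omega\in C_{c}^{\infty}([0,1))$ with $\omega=1$ near $0$, and regard it as a function on $\mathcal{B}$. For $p\in(1,\infty)$, $s\geq0$ and $\gamma\in\RR$, the {\em Mellin-Sobolev space} $\cH_{p}^{s,\gamma}(\mathbb{B})$ is given by the norm
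\begin{equation}\label{mellin}
\big\|e^{(\gamma-\frac{\nu}{2})t}(\omega u)(e^{-t},y)\big\|_{H_{p}^{s}(\RR\times\mathcal{Y})}+\|(1-\omega)u\|_{H_{p}^{s}(\mathcal{B})}.
\end{equation}
Here $\mathbb{B}$ stands for $\mathcal{B}$ with any conic metric; the space does not depend on this choice. Let $\CC_{\omega}$ be the span of the restrictions of $\omega$ to the components of the collar. For $q\in(1,\infty)$ and $r\geq0$ put
$$
\cH_{q,p,\gamma}^{r,s}(\mathbb{F})=H_{q}^{r}(\mathbb{V};\cH_{p}^{s,\gamma}(\mathbb{B})),\qquad
\cH_{q,p,\gamma}^{r,s}(\mathbb{F})_{\oplus\CC_{\omega}}=H_{q}^{r}(\mathbb{V};\cH_{p}^{s,\gamma}(\mathbb{B})\oplus\CC_{\omega}),
$$
where the vector valued Bessel potential spaces on $\mathbb{V}$ are defined by charts and a partition of unity.

If $\nu>1$, let $\lambda_{1}$ be the supremum over $z\in\mathcal{V}$ of the largest nonzero eigenvalue of $\Delta_{\mathfrak{h}(z,0)}$. It is negative by the min-max principle, since the metrics $\mathfrak{h}(z,0)$ are uniformly equivalent. We write $\cR(\theta)$ for the class of $R$-sectorial operators of angle $\theta$, see Definition \ref{defR}. Our purpose is a short proof of the following theorem of Roidos \cite[Theorem 1.1]{Ro}.

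\begin{theorem}[$R$-sectoriality of the edge Laplacian]\label{main}
Let $p,q\in(1,\infty)$ and $r,s\geq0$. Assume that $|\gamma|<1/2$ if $\nu=1$, and that
\begin{equation}\label{gamma}
\frac{\nu-4}{2}<\gamma<\min\Big\{-1+\sqrt{\Big(\frac{\nu-2}{2}\Big)^{2}-\lambda_{1}},\ \frac{\nu}{2}\Big\}
\end{equation}
if $\nu>1$. Let $\underline{\Delta}_{\mathfrak{e}}$ be the realization of $\Delta_{\mathfrak{e}}$ in $\cH_{q,p,\gamma}^{r,s}(\mathbb{F})$ with domain
$$
\cH_{q,p,\gamma}^{r+2,s}(\mathbb{F})\cap\cH_{q,p,\gamma+2}^{r,s+2}(\mathbb{F})_{\oplus\CC_{\omega}}.
$$
Then $\underline{\Delta}_{\mathfrak{e}}$ is closed, and for each $\theta\in[0,\pi)$ we have $c-\underline{\Delta}_{\mathfrak{e}}\in\cR(\theta)$ for some $c>0$.
\end{theorem}

Maximal $L^{q}$-regularity follows by taking $\theta>\pi/2$, see \cite[Theorem 4.2]{We}. For $\nu>1$ the statement is exactly that of \cite{Ro}. For $\nu=1$ the range given there is $-3/2<\gamma<1/2$, but Proposition \ref{sharp} shows that the conclusion fails for every $\gamma\in(-3/2,-1/2]$. Thus Theorem \ref{main} covers all the weights of \cite[Theorem 1.1]{Ro} for which that statement is true. The excluded weights do not occur in the application to the porous medium equation \cite[Theorem 1.3]{Ro}.

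We deduce Theorem \ref{main} from an abstract result. For UMD spaces and Pisier's property $(\alpha)$ we refer to \cite{KW}. Both properties hold in every space isomorphic to a closed subspace of an $L^{p}$-space, $1<p<\infty$.

\begin{theorem}\label{abstract}
Let $q\in(1,\infty)$, $r\geq0$ and $\theta\in[0,\pi)$. Let $X_{1}\hookrightarrow X_{0}$ be a dense embedding of complex Banach spaces, where $X_{0}$ is UMD and has property $(\alpha)$. Assume that:\\
{\bf (i)} $A$ is a differential operator on $\mathcal{V}$ which in every chart has the form
$$
A=-\sum_{k,l=1}^{n}\mathfrak{m}^{kl}(z)\partial_{z_{k}}\partial_{z_{l}}+\sum_{k=1}^{n}b_{k}(z)\partial_{z_{k}},
$$
with smooth $\cL(X_{0})$-valued coefficients $b_{k}$.\\
{\bf (ii)} $B\in C^{\infty}(\mathcal{V};\cL(X_{1},X_{0}))$, and for every $z\in\mathcal{V}$ there is a $c_{z}>0$ such that $c_{z}+B(z)$, with domain $X_{1}$, belongs to $\cR(\theta)$ in $X_{0}$.\\
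Then $A+B$, with domain $E_{1}=H_{q}^{r+2}(\mathbb{V};X_{0})\cap H_{q}^{r}(\mathbb{V};X_{1})$, is closed in $E_{0}=H_{q}^{r}(\mathbb{V};X_{0})$, and $c+A+B\in\cR(\theta)$ for all sufficiently large $c$.
\end{theorem}

The idea is to quantize the symbol $(\mu+|\xi|_{z}^{2}+B(z))^{-1}$, where $|\xi|_{z}^{2}=\sum\mathfrak{m}^{kl}(z)\xi_{k}\xi_{l}$. Since $B$ acts pointwise in $z$, it contributes nothing to the error of this parametrix. The error comes only from the Leibniz rule and the first order part of $A$. It contains at most one factor $\xi$, and so it has size $O(c^{-1/2})$ in $H_{q}^{r}$, whatever $r$ is.

The proof in \cite{Ro} starts from the $H^{\infty}$-calculus of both summands and a theorem on sums of operators. It freezes the coefficients on small balls and patches the local resolvents. The resulting commutators are controlled by fractional powers, a mixed derivative embedding and interpolation of Mellin-Sobolev spaces with asymptotics. This gives the case $r=0$. The case $r>0$ is then reached by differentiating the parabolic equation, induction and a further interpolation. None of these steps is needed here. Apart from basic properties of Bessel potential spaces and of $R$-bounds, we quote two results: the operator valued Mikhlin theorem (Theorem \ref{mikhlin}) and the $R$-sectoriality of the Laplacian of a single conic metric (Theorem \ref{conethm}). The latter is weaker than the $H^{\infty}$-calculus of Schrohe and Seiler \cite{SS}, which is the corresponding input of \cite{Ro}.

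The tools themselves are not new. Parametrices for resolvents go back to Seeley \cite{Se}, and symbols with values in cone operators are the basis of Schulze's edge calculus \cite{Sch}. Operators with $R$-bounded symbols were studied by Portal and \v{S}trkalj \cite{PS} and by Denk and Krainer \cite{DK}. The closest earlier arguments are those of \cite{DK} and of Krainer \cite{Kr}, where maximal regularity for scattering operators and on manifolds with cylindrical ends is derived from a parametrix in a full pseudodifferential calculus. Operator valued multipliers were applied to problems on cylinders by Nau and Saal \cite{NS}. Our observation is that for the edge Laplacian the first term of such a parametrix suffices, so that no symbolic calculus is required.

Section 2 contains the proof of Theorem \ref{abstract}. In Section 3 we state the known result for conic metrics and extend it to $\nu=1$. In Section 4 we prove Theorem \ref{main} and give the counterexample for the excluded weights.

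\section{$R$-sectoriality via operator valued symbols}

Let $X$, $Y$ be complex Banach spaces, let $\epsilon_{1},\epsilon_{2},\dots$ be the Rademacher functions, and put $S_{\theta}=\{\lambda\in\CC\,|\,|\arg\lambda|\leq\theta\}\cup\{0\}$.

\begin{definition}[$R$-boundedness and $R$-sectoriality]\label{defR}
The {\em $R$-bound} $R(\mathcal{T})$ of a set $\mathcal{T}\subset\cL(X,Y)$ is the least $C\in[0,\infty]$ such that
$$
\Big\|\sum_{k}\epsilon_{k}T_{k}x_{k}\Big\|_{L^{2}(0,1;Y)}\leq C\Big\|\sum_{k}\epsilon_{k}x_{k}\Big\|_{L^{2}(0,1;X)}
$$
for all finite families $T_{k}\in\mathcal{T}$, $x_{k}\in X$. If it is finite, $\mathcal{T}$ is {\em $R$-bounded}. A closed densely defined operator $L$ in $X$ belongs to $\cR(\theta)$ if $\lambda+L$ is invertible for all $\lambda\in S_{\theta}$, the operators $(\lambda+L)^{-1}$ are uniformly bounded, and the operators $\lambda(\lambda+L)^{-1}$ form an $R$-bounded set.
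\end{definition}

We use the following rules freely, see \cite[Section 2]{KW}. The $R$-bound of a single operator is its norm. $R$-bounds are submultiplicative, and they obey the triangle inequality for sums and integrals. Multiplying the members of a family by scalars of modulus at most $M$ multiplies its $R$-bound by at most $2M$. Finally, by the Neumann series, $R\{K_{\mu}\}\leq1/2$ implies $R\{(I+K_{\mu})^{-1}\}\leq2$.

\begin{remark}\label{crit}
Let $X_{1}\hookrightarrow X_{0}$ be dense, $L\in\cL(X_{1},X_{0})$ and $c>0$. Then $c+L\in\cR(\theta)$ if and only if $\mu+L:X_{1}\to X_{0}$ is bijective for all $\mu\in c+S_{\theta}$ and the inverses are $R$-bounded in $\cL(X_{0},X_{1})$. Indeed, under either condition $c+L:X_{1}\to X_{0}$ is an isomorphism, in particular $L$ is closed in $X_{0}$, and
$$
(c+L)(\lambda+c+L)^{-1}=I-\lambda(\lambda+c+L)^{-1},\qquad\lambda\in S_{\theta}.
$$
Since $S_{\theta}+[0,\infty)\subset S_{\theta}$, the conditions persist when $c$ is increased.
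\end{remark}

From now on $q\in(1,\infty)$, and $X$, $Y$ are UMD spaces with property $(\alpha)$. The spaces $H_{q}^{t}(\RR^{n};X)$ form a complex interpolation scale and are Sobolev spaces for $t\in\mathbb{N}_{0}$, see \cite[Theorems 5.6.9 and 5.6.11]{HNVW}. Hence, by the Leibniz rule,
\begin{equation}\label{mult}
\|gu\|_{H_{q}^{t}(\RR^{n};Y)}\leq C\max_{|\beta|\leq k}\sup_{z}\|\partial^{\beta}g(z)\|_{\cL(X,Y)}\,\|u\|_{H_{q}^{t}(\RR^{n};X)},\qquad 0\leq t\leq k\in\mathbb{N}.
\end{equation}
We write $\op(m)$ for the Fourier multiplier with symbol $m$.

\begin{theorem}[{Girardi and Weis, \cite[Theorem 3.2]{GW}; see also \cite[Theorem 3.28]{De}}]\label{mikhlin}
There is a constant $C=C(n,q,X,Y)$ such that, for every family $m_{\mu}\in C^{n}(\RR^{n};\cL(X,Y))$, $\mu\in\Lambda$, the $R$-bound of $\{\op(m_{\mu})\,|\,\mu\in\Lambda\}$ in $\cL(L^{q}(\RR^{n};X),L^{q}(\RR^{n};Y))$ is at most
$$
C\,R\big\{\xi^{\alpha}\partial_{\xi}^{\alpha}m_{\mu}(\xi)\,\big|\,\xi\in\RR^{n},\ \alpha\in\{0,1\}^{n},\ \mu\in\Lambda\big\}.
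$$
\end{theorem}

Fourier multipliers commute with Bessel potentials, so the same bound holds with $H_{q}^{t}$ in place of $L^{q}$.

We now let the multiplier depend on $z$. Fix a compact set $\mathcal{K}\subset\RR^{n}$ and put $\jap{\xi}=(1+|\xi|^{2})^{1/2}$. By a {\em symbol} we mean a family $a=(a_{\mu})_{\mu\in\Lambda}$ in $C^{\infty}(\RR^{n}\times\RR^{n};\cL(X,Y))$ such that $a_{\mu}(z,\xi)=0$ for $z\notin\mathcal{K}$ and, for every $N$,
$$
|a|_{N}^{X,Y}=\max_{|\alpha|,|\beta|\leq N}\ \sup_{z}\ R\big\{\jap{\xi}^{|\alpha|}\partial_{\xi}^{\alpha}\partial_{z}^{\beta}a_{\mu}(z,\xi)\,\big|\,\xi\in\RR^{n},\ \mu\in\Lambda\big\}<\infty .
$$
Its left and right quantizations act on $X$-valued Schwartz functions by
\begin{align*}
\op(a_{\mu})f(z)&=(2\pi)^{-n}\int e^{iz\xi}a_{\mu}(z,\xi)\hat{f}(\xi)\,d\xi,\\
(\op'(a_{\mu})f)^{\wedge}(\xi)&=\int e^{-iz\xi}a_{\mu}(z,\xi)f(z)\,dz.
\end{align*}
The next lemma is a variant of \cite[Theorem 3.18]{DK}. We prove it by the classical Fourier expansion in $z$, cf. \cite[Section VI.2]{St}.

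\begin{lemma}\label{pdo}
For every $t\geq0$ there are $N$ and $C$, depending only on $n$, $q$, $t$, $\mathcal{K}$, $X$ and $Y$, such that for every symbol $a$ the families $\{\op(a_{\mu})\}$ and $\{\op'(a_{\mu})\}$ have $R$-bound at most $C|a|_{N}^{X,Y}$ in $\cL(H_{q}^{t}(\RR^{n};X),H_{q}^{t}(\RR^{n};Y))$.
\end{lemma}

\begin{proof}
Take $k\in\mathbb{N}$ with $k\geq t$ and let $N=2(k+n)$. For $\eta\in\RR^{n}$ put $e_{\eta}(z)=e^{iz\eta}$ and
$$
a_{\mu}^{\eta}(\xi)=\frac{1}{(2\pi)^{n}}\int_{\mathcal{K}}e^{-iz\eta}a_{\mu}(z,\xi)\,dz=\frac{\jap{\eta}^{-N}}{(2\pi)^{n}}\int_{\mathcal{K}}e^{-iz\eta}(1-\Delta_{z})^{N/2}a_{\mu}(z,\xi)\,dz.
$$
By the second expression and Theorem \ref{mikhlin}, for fixed $\eta$ the Fourier multipliers $\op(a_{\mu}^{\eta})$, $\mu\in\Lambda$, have $R$-bound at most $C\jap{\eta}^{-N}|a|_{N}^{X,Y}$ between the $H_{q}^{t}$-spaces. By \eqref{mult}, multiplication by $e_{\eta}$ has norm at most $C\jap{\eta}^{k}$ on these spaces. Fourier inversion in $z$ gives
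$$
\op(a_{\mu})f=\int e_{\eta}\op(a_{\mu}^{\eta})f\,d\eta,\qquad\op'(a_{\mu})f=\int\op(a_{\mu}^{\eta})(e_{\eta}f)\,d\eta .
$$
Since $\jap{\eta}^{k-N}$ is integrable, the triangle inequality completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{abstract}.}
By (ii), $X_{1}$ is isomorphic to $X_{0}$, so it is UMD and has property $(\alpha)$. Put $L=A+B$; then $L\in\cL(E_{1},E_{0})$ by \eqref{mult}. Mollification in charts shows that $C^{\infty}(\mathcal{V};X_{1})$ is dense in $E_{1}$. It is dense in $E_{0}$ as well, because $X_{1}$ is dense in $X_{0}$. We verify the criterion of Remark \ref{crit} for $L$.

\smallskip
{\em Step 1 {\rm(}The resolvent of $B(z)${\rm)}.} Fix $w\in\mathcal{V}$. For $\zeta\in c_{w}+S_{\theta}$ we have
$$
\zeta+B(z)=\big(I+(B(z)-B(w))(\zeta+B(w))^{-1}\big)(\zeta+B(w)).
$$
By Remark \ref{crit}, the family added to $I$ has $R$-bound at most $1/2$ for each $z$ in a neighborhood of $w$. Finitely many such neighborhoods cover $\mathcal{V}$. Hence there are $c_{0}\geq1$ and $C$ such that, for each $z\in\mathcal{V}$ and with $\zeta$ running over $c_{0}+S_{\theta}$,
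\begin{equation}\label{fibre}
R\{(\zeta+B(z))^{-1}\}\leq C\ \text{ in }\cL(X_{0},X_{1}),\qquad R\{\zeta(\zeta+B(z))^{-1}\}\leq C\ \text{ in }\cL(X_{0}).
\end{equation}
The second bound follows from the first and $\zeta(\zeta+B(z))^{-1}=I-B(z)(\zeta+B(z))^{-1}$. In what follows $c\geq c_{0}$, the parameter $\mu$ runs over $\Lambda=c+S_{\theta}$, and {\em all constants are independent of $c$ and $z$}.

\smallskip
{\em Step 2 {\rm(}The symbol\/{\rm)}.} Work in a chart, let $\phi$ be a smooth function with compact support $\mathcal{K}$ in it, and put
$$
\sigma_{\mu}(z,\xi)=\mu+|\xi|_{z}^{2}+B(z),\qquad a_{\mu}(z,\xi)=\phi(z)\sigma_{\mu}(z,\xi)^{-1}.
$$
In this step $R$-bounds are taken over $(\xi,\mu)$, with $z\in\mathcal{K}$ fixed. The number $\zeta=\mu+|\xi|_{z}^{2}$ lies in $c_{0}+S_{\theta}$ and satisfies $|\zeta|\geq\cos(\theta/2)(c+|\xi|_{z}^{2})$. So, by \eqref{fibre}, the family $G=\sigma_{\mu}^{-1}$ satisfies
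\begin{equation}\label{two}
R\{G\}\leq C\ \text{ in }\cL(X_{0},X_{1}),\qquad R\{(c+|\xi|^{2})G\}\leq C\ \text{ in }\cL(X_{0}).
\end{equation}
The same holds for $G=\jap{\xi}^{|\alpha|}\partial_{\xi}^{\alpha}\partial_{z}^{\beta}a_{\mu}$, with $C$ depending on $\alpha$ and $\beta$. Indeed, this $G$ is a finite sum of products
$$
\sigma_{\mu}^{-1}\prod_{i}\big(\jap{\xi}^{|\alpha_{i}|}(\partial_{\xi}^{\alpha_{i}}\partial_{z}^{\beta_{i}}\sigma_{\mu})\,\sigma_{\mu}^{-1}\big),\qquad(\alpha_{i},\beta_{i})\neq(0,0),
$$
each multiplied, up to sign, by a derivative of $\phi$. Here $\jap{\xi}^{|\alpha_{i}|}\partial_{\xi}^{\alpha_{i}}\partial_{z}^{\beta_{i}}\sigma_{\mu}$ is a scalar of size $O(\jap{\xi}^{2})$ plus, if $\alpha_{i}=0$, the single operator $\partial_{z}^{\beta_{i}}B(z)\in\cL(X_{1},X_{0})$. Thus every factor after the first is $R$-bounded in $\cL(X_{0})$, by \eqref{two} for $\sigma_{\mu}^{-1}$. In particular, for every $N$,
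\begin{equation}\label{abound}
|a|_{N}^{X_{0},X_{1}}+|\jap{\xi}^{2}a|_{N}^{X_{0},X_{0}}\leq C_{N}.
\end{equation}

\smallskip
{\em Step 3 {\rm(}The error{\rm)}.} On smooth $X_{1}$-valued functions with compact support in the chart we have
\begin{equation}\label{local}
(\mu+L)\op(a_{\mu})=\phi+\op(\rho_{\mu}),\qquad\op'(a_{\mu})(\mu+L)=\phi+\op'(\rho'_{\mu}),
\end{equation}
where, with $\partial_{k}=\partial_{z_{k}}$,
\begin{align*}
\rho_{\mu}&=-\sum_{k,l}\mathfrak{m}^{kl}(\partial_{k}+2i\xi_{k})\partial_{l}a_{\mu}+\sum_{k}b_{k}(\partial_{k}+i\xi_{k})a_{\mu},\\
\rho'_{\mu}&=-\sum_{k,l}(\partial_{k}-2i\xi_{k})\partial_{l}(\mathfrak{m}^{kl}a_{\mu})-\sum_{k}(\partial_{k}-i\xi_{k})(a_{\mu}b_{k}).
\end{align*}
For the first identity, differentiate under the integral and use $\sigma_{\mu}a_{\mu}=\phi$. For the second, integrate by parts and use $a_{\mu}\sigma_{\mu}=\phi$. Every term of $\rho_{\mu}$ and $\rho'_{\mu}$ is a $z$-derivative of $a_{\mu}$ of order at most two, multiplied by a smooth $\cL(X_{0})$-valued function of $z$ and by at most one factor $\xi_{k}$. Since $\jap{\xi}\leq c^{-1/2}(c+|\xi|^{2})$, the second bound in \eqref{two} for the derivatives of $a_{\mu}$ gives
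\begin{equation}\label{error}
|\rho|_{N}^{X_{0},X_{0}}+|\rho'|_{N}^{X_{0},X_{0}}\leq C_{N}\,c^{-1/2}.
\end{equation}

\smallskip
{\em Step 4 {\rm(}The resolvent of $L${\rm)}.} Choose finitely many smooth real functions $\phi_{j}$ on $\mathcal{V}$, each supported in a chart, with $\sum_{j}\phi_{j}^{2}=1$. Let $a_{j}$, $\rho_{j}$, $\rho'_{j}$ be the symbols obtained from $\phi=\phi_{j}$, and put
\begin{align*}
Q_{\mu}&=\sum_{j}\op(a_{j,\mu})\phi_{j},&K_{\mu}&=\sum_{j}\op(\rho_{j,\mu})\phi_{j},\\
Q'_{\mu}&=\sum_{j}\phi_{j}\op'(a_{j,\mu}),&K'_{\mu}&=\sum_{j}\phi_{j}\op'(\rho'_{j,\mu}).
\end{align*}
The $j$-th summands define operators on $\mathcal{V}$, because they are unchanged when multiplied on both sides by a cut-off function in the chart that equals one near $\operatorname{supp}\phi_{j}$.

We apply Lemma \ref{pdo}. By \eqref{abound}, $Q'_{\mu}$ is bounded on $E_{0}$, and $\{Q_{\mu}\}$ is $R$-bounded from $E_{0}$ to $H_{q}^{r}(\mathbb{V};X_{1})$. Writing $\op(a_{\mu})=\op(\jap{\xi}^{2}a_{\mu})\op(\jap{\xi}^{-2})$ and taking $t=r+2$, we see that $\{Q_{\mu}\}$ is also $R$-bounded from $E_{0}$ to $H_{q}^{r+2}(\mathbb{V};X_{0})$. Hence it is $R$-bounded in $\cL(E_{0},E_{1})$. By \eqref{error}, for large $c$ both $\{K_{\mu}\}$ and $\{K'_{\mu}\}$ have $R$-bound at most $1/2$ in $\cL(E_{0})$. Finally, by \eqref{local} and density,
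$$
(\mu+L)Q_{\mu}=I+K_{\mu}\ \text{ on }E_{0},\qquad Q'_{\mu}(\mu+L)=I+K'_{\mu}\ \text{ on }E_{1}.
$$
The first identity shows that $\mu+L:E_{1}\to E_{0}$ is surjective, and the second that it is injective. The inverses
$$
(\mu+L)^{-1}=Q_{\mu}(I+K_{\mu})^{-1},\qquad\mu\in c+S_{\theta},
$$
are $R$-bounded in $\cL(E_{0},E_{1})$, as required. \hfill$\Box$

\section{The Laplacian on manifolds with conical singularities}

In this section $\mathfrak{g}$ is a single conic metric on $\mathcal{B}$, equal to $dx^{2}+x^{2}\mathfrak{h}(x)$ on the collar. For fixed $p\in(1,\infty)$ and $\gamma$ we abbreviate
$$
X_{0}^{s}=\cH_{p}^{s,\gamma}(\mathbb{B}),\qquad X_{1}^{s}=\cH_{p}^{s+2,\gamma+2}(\mathbb{B})\oplus\CC_{\omega}.
$$
The following result goes back to Roidos and Schrohe \cite[Theorem 5.6]{RS}. We quote it in the form given in \cite{RoSH}.

\begin{theorem}[{\cite[Theorem 3.2]{RoSH}}]\label{conethm}
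Let $\mathcal{B}$ be connected, with possibly disconnected boundary, and let $\nu\geq2$ and $s\geq0$. Suppose that \eqref{gamma} holds, $\lambda_{1}$ being the largest nonzero eigenvalue of $\Delta_{\mathfrak{h}(0)}$. Then for each $\theta\in[0,\pi)$ there is a $c>0$ such that $c-\Delta_{\mathfrak{g}}$, with domain $X_{1}^{s}$, belongs to $\cR(\theta)$ in $X_{0}^{s}$.
\end{theorem}

Connectedness can be dropped by arguing on each component. A component without boundary is covered, in any dimension, by Theorem \ref{abstract} with $X_{0}=X_{1}=\CC$ and $B=0$.

The case $\nu=1$ is not included in Theorem \ref{conethm}. We reduce it to $\nu=3$ by a classical Darboux transformation. The reader interested only in $\nu>1$ may pass to Section 4.

\begin{proposition}\label{interval}
The conclusion of Theorem \ref{conethm} holds for $\nu=1$, $s\geq0$ and $|\gamma|<1/2$.
\end{proposition}

\begin{proof}
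Passing to a component, using arc length and rescaling, we may assume that $\mathcal{B}=[0,\pi]$ and $\Delta_{\mathfrak{g}}=\partial_{x}^{2}$. Since $|\gamma|<1/2$, we have $X_{1}^{s}\hookrightarrow X_{0}^{s}\hookrightarrow L^{1}(0,\pi)$, and $X_{1}^{s}$ contains every smooth function whose derivative vanishes at both endpoints. Thus $X_{i}^{s}=\CC\oplus Z_{i}$ for $i=0,1$, where $Z_{i}$ consists of the elements with integral zero.

Equip $[0,\pi]\times\mathbb{S}^{2}$ with the conic metric $dx^{2}+\frac{1}{4}\sin^{2}(x)\mathfrak{s}$, where $\mathfrak{s}$ is the metric of the unit sphere. Here $\lambda_{1}=-8$, so \eqref{gamma} is the interval $(-1/2,3/2)$, and Theorem \ref{conethm} applies with order $s+1$ and weight $\gamma+1$. Averaging over $\mathbb{S}^{2}$ is a bounded projection that commutes with the Laplacian. As $\frac{3}{2}-(\gamma+1)=\frac{1}{2}-\gamma$, it maps the base space onto $X_{0}^{s+1}$ and the domain onto $X_{1}^{s+1}$. Therefore, for some $c>1$,
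$$
c-P\in\cR(\theta)\ \text{ in }X_{0}^{s+1}\text{ with domain }X_{1}^{s+1},\qquad\text{where }P=\partial_{x}^{2}+2\cot(x)\partial_{x}.
$$
Put $Tw=(w\sin x)'$. From $(Pw)\sin x=(\partial_{x}^{2}+1)(w\sin x)$ we get $TP=(\partial_{x}^{2}+1)T$. We claim that $T:X_{i}^{s+1}\to Z_{i}$ is an isomorphism for $i=0,1$. Granting this, $c-1-\partial_{x}^{2}$ is the direct sum of the scalar $c-1>0$ and of $T(c-P)T^{-1}$, so it belongs to $\cR(\theta)$.

The operator $T=\sin(x)\partial_{x}+\cos x$ is bounded from $X_{i}^{s+1}$ to $X_{i}^{s}$. For $w\in X_{i}^{s+1}$ the function $w\sin x$ is absolutely continuous, and it vanishes at both endpoints because $w\in L^{1}$. So $T$ is injective and maps into $Z_{i}$. Given $f\in Z_{i}$, the function
$$
w(x)=\frac{1}{\sin x}\int_{0}^{x}f=-\frac{1}{\sin x}\int_{x}^{\pi}f
$$
solves $Tw=f$, and we must show that $w\in X_{i}^{s+1}$. Interior regularity is clear, so by symmetry it suffices to look near $x=0$. There $w=\frac{x}{\sin x}Hf$, with $Hf(x)=\int_{0}^{1}f(\tau x)\,d\tau$. Dilations are translations in the variable $t$ of \eqref{mellin}, so $f\mapsto f(\tau\,\cdot)$ has norm $\tau^{\beta-1/2}$ on each Mellin-Sobolev space of weight $\beta$ over the half-line. Hence $H$ is bounded on these spaces for $\beta=\gamma$ and $\beta=\gamma+2$. It gains one derivative, because $x\partial_{x}Hf=f-Hf$. Since also $H1=1$ and $x/\sin x=1+O(x^{2})$, we conclude that $w\in X_{i}^{s+1}$.
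\end{proof}

\section{The edge Laplacian}

\noindent{\bf Proof of Theorem \ref{main}.}
In view of \eqref{edge}, it suffices to check the assumptions of Theorem \ref{abstract} for
$$
X_{0}=X_{0}^{s},\qquad X_{1}=X_{1}^{s},\qquad A=-\Delta_{\mathfrak{m}}-D,\qquad B(z)=-\Delta_{\mathfrak{g}(z)}.
$$
By \eqref{mellin}, $X_{0}$ is isomorphic to a closed subspace of a finite product of copies of $H_{p}^{s}(\RR^{\nu})\cong L^{p}(\RR^{\nu})$. So it is UMD and has property $(\alpha)$. We have $X_{1}\hookrightarrow X_{0}$ because $\gamma<\nu/2$. This embedding is dense, since $X_{1}$ contains the smooth functions with compact support in the interior of $\mathcal{B}$.

By \eqref{mellin} again, multiplication by a function that is smooth on $\mathcal{V}\times\mathcal{B}$ up to the boundary defines an element of $C^{\infty}(\mathcal{V};\cL(X_{0}))$. In a chart of $\mathcal{V}$ the coefficients of $D$ are such functions, since the power of $x$ in $\det[\mathfrak{g}]$ cancels in \eqref{edge}. This gives (i).

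By \eqref{cone} and a partition of unity, $\Delta_{\mathfrak{g}(z)}$ is a finite sum of terms $g(z,\cdot)W$ with $g\in C^{\infty}(\mathcal{V}\times\mathcal{B})$ and $W$ independent of $z$. Each $W$ is either an operator of order at most two supported in the interior, or a cut-off function times $x^{-2}$ times a product of one or two of the fields $x\partial_{x}$, $\partial_{y_{k}}$. Such a $W$ maps $\cH_{p}^{s+2,\gamma+2}(\mathbb{B})$ boundedly to $X_{0}$, and it maps $\CC_{\omega}$ to smooth functions vanishing near the boundary. Hence $B\in C^{\infty}(\mathcal{V};\cL(X_{1},X_{0}))$. The rest of (ii) is Theorem \ref{conethm} if $\nu>1$, since \eqref{gamma} implies the corresponding condition for each $\mathfrak{g}(z)$, and Proposition \ref{interval} if $\nu=1$. \hfill$\Box$

\smallskip
It remains to justify the lower bound on the weight for $\nu=1$.

\begin{proposition}\label{sharp}
Let $\mathcal{B}=[0,\pi]$, $\mathfrak{g}(z)=dx^{2}$ and $-3/2<\gamma\leq-1/2$. Let $\mathbb{V}$, $p$, $q$, $r$, $s$ be arbitrary, and define $\underline{\Delta}_{\mathfrak{e}}$ as in Theorem \ref{main}. Then there is no $c>0$ for which $c-\underline{\Delta}_{\mathfrak{e}}$ is bijective.
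\end{proposition}

\begin{proof}
If $\gamma<-1/2$, every smooth function that vanishes at both endpoints lies in $\cH_{p}^{s+2,\gamma+2}(\mathbb{B})$, so $C^{\infty}([0,\pi])\subset X_{1}^{s}$. Thus $u(z,x)=e^{\sqrt{c}\,x}$ lies in the kernel of $c-\underline{\Delta}_{\mathfrak{e}}$.

Let $\gamma=-1/2$. Take a smooth function $f$ on $(0,\pi)$ that equals $1/(x\log x)$ near $0$ and vanishes for $x\geq1/2$. Then $e^{-t}f(e^{-t})=-1/t$ for large $t$, so $f\in X_{0}^{s}$. Suppose that $(c-\underline{\Delta}_{\mathfrak{e}})u=f$. The mean $v$ of $u$ over $\mathbb{V}$ lies in $X_{1}^{s}\subset L^{1}(0,\pi)$ and satisfies $v''=cv-f$. Near $0$ the function $f$ has constant sign and is not integrable, so $|v'(x)|\to\infty$ as $x\to0$. But $v\in X_{1}^{s}$ implies $v'\in L^{p}((0,1/2),dx/x)$, a contradiction.
\end{proof}

\end{document}
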